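# Asymptotics of $p$-capacitary potentials on conical ends from one Caccioppoli inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benatti, Fogagnolo and Mazzieri determined the asymptotic behaviour of $p$-capacitary potentials, and of the weak inverse mean curvature flow, on asymptotically conical manifolds with a lower Ricci bound. We give a short direct proof. It replaces their blow-down argument and their classification of solutions on cones by the logarithmic Caccioppoli inequality, tested with a tent function. The Ricci bound is not needed, and $C^0$ convergence of the metric suffices for both theorems.

## 1. Introduction

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge3$. It is *$C^0$-asymptotically conical* if, outside a bounded set, it is a finite union of ends $E_i\cong[1,\infty)\times L_i$, with $L_i$ closed and connected, on which
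$$|g-\hat g|_{\hat g}\to0\quad\text{as }\rho\to\infty,\qquad \hat g=d\rho^2+\rho^2g_{L_i}.$$
The asymptotic volume ratio of an end is then $\operatorname{AVR}(g;E_i)=|L_i|/|\mathbb S^{n-1}|$.

Let $\Omega\subset M$ be a nonempty bounded open set with smooth boundary. For $1<p<n$, put $a=\frac{n-p}{p-1}$. The *$p$-capacitary potential* of $\Omega$ is the weak solution of
$$\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0\ \text{ on }M\setminus\overline\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ at infinity}.$$
The normalised capacity of $\Omega$ relative to $E_i$ is
$$\mathrm C_p^{(i)}(\Omega)=\frac{1}{a^{p-1}|\mathbb S^{n-1}|}\int_{\{u=t\}\cap E_i}|\nabla u|^{p-1}\,d\sigma\qquad\text{for a.e. small }t>0.$$

**Theorem 1.** *Let $(M,g)$ be $C^0$-asymptotically conical and $1<p<n$. The $p$-capacitary potential of $\Omega$ exists and is unique. On each end $E_i$, as $\rho\to\infty$,*
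$$u=\left(\frac{\mathrm C_p^{(i)}(\Omega)}{\operatorname{AVR}(g;E_i)}\right)^{\frac1{p-1}}\rho^{-\frac{n-p}{p-1}}+o\!\left(\rho^{-\frac{n-p}{p-1}}\right).$$

The same argument treats the weak inverse mean curvature flow (IMCF) of Huisken and Ilmanen [HI], which corresponds to $p=1$. For a proper weak IMCF $w$ starting at $\Omega$, set $|\partial\Omega^*|^{(i)}=e^{-t}|\partial\{w\le t\}\cap E_i|$ for a.e. large $t$. For the existence of $w$, see [HI, Xu].

**Theorem 2.** *Let $(M,g)$ be $C^0$-asymptotically conical and let $w$ be a proper weak IMCF starting at $\Omega$. On each end $E_i$, as $\rho\to\infty$,*
$$w=(n-1)\log\rho-\log\frac{|\partial\Omega^*|^{(i)}}{\operatorname{AVR}(g;E_i)\,|\mathbb S^{n-1}|}+o(1).$$

### Previous results

In $\mathbb R^n$, Theorem 1 goes back to Kichenassamy and Véron [KV]. The asymptotic roundness of the weak IMCF on asymptotically flat manifolds is [HI, Lemma 7.1].

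Theorems 1 and 2 are Theorems 1.1 and 1.2 of Benatti, Fogagnolo and Mazzieri [BFM]. They assume in addition that $\operatorname{Ric}\ge-C(1+d(o,\cdot))^{-2}$ and, for Theorem 2, that the metric is $C^1$-asymptotically conical. Their proof of Theorem 1 has four stages.

1. Two-sided bounds are proved for the $p$-Green function.
2. A Cheng–Yau gradient estimate and a stability theorem produce blow-down limits on the cone.
3. These limits are classified, using the strong comparison principle and a second rescaling limit.
4. The constant is identified by comparing capacities.

For Theorem 2, the classification also uses long-time existence for the smooth flow of star-shaped hypersurfaces.

For potentials on $C^1$-asymptotically flat 3-manifolds, the Ricci bound was removed in [BFM2, §2.1], with the same strategy. Benatti and Fogagnolo [BF] obtain $W^{1,q}$ asymptotics for $p>1$ on $C^0$-asymptotically flat 3-manifolds, using a gradient estimate of Kinnunen and Zhou. In Euclidean domains, rescaling arguments are also run with Harnack's inequality in place of a gradient estimate [FP]. This shortens stages 1 and 2, but the limits must still be taken and classified. The anisotropic version of Theorem 2 in [GWZ] again uses a gradient estimate and the method of [HI, BFM].

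### What is new

The new ingredient is Lemma 3, an elementary statement about functions on a cylinder that involves no differential equation. With it, no limit solution is constructed or classified. The proof needs no Green function, gradient estimate, stability under convergence of metrics, or strong comparison principle.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2. To my knowledge, neither theorem was previously available on general cones under the $C^0$ hypothesis alone.

Besides the weak comparison principle and the Poincaré inequality on the link, the asymptotic analysis in Theorem 1 uses one classical local result: Harnack's inequality and the Hölder estimate it implies ([Se]; [HKM, Theorems 6.2 and 6.6]).

> **(H)** Let $g$ be a metric on the unit ball of $\mathbb R^n$ with $\lambda^{-1}\delta\le g\le\lambda\delta$, and let $u>0$ be $p$-harmonic for $g$. Then $|\log u(x)-\log u(0)|\le C|x|^\alpha$ for $|x|\le\frac12$, where $C,\alpha>0$ depend only on $n,p,\lambda$.

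This result carries no sharp information. It applies equally to metrics that are only bi-Lipschitz to a cone, where the theorem can fail.

Several ideas below are borrowed. The substitution $w=-(p-1)\log u$, which links the two problems, is Moser's [Mo]. The logarithmic Caccioppoli inequality is classical [Li], and its optimality as a Hardy inequality is the theme of [DP]. Bounding the extrema of $u$ on spheres by capacities is standard [Ho, BFM]. The density estimate in Section 4 follows De Giorgi's classical argument.

## 2. A lemma on the cylinder

Let $L$ be a closed connected Riemannian manifold and give $Z=[s_0,\infty)\times L$ the product metric. Integrals on $Z$ are taken with respect to $ds\,dy$, where $dy$ is the volume of $L$ normalised to have mass one. Write
$$Q(\tau,T)=(\tau-T,\tau+T)\times L,\qquad \bar w(s)=\int_Lw(s,y)\,dy,$$
and let $\nabla_L$ denote the gradient along $L$.

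**Lemma 3.** *Let $p\ge1$, let $w\in W^{1,p}_{\rm loc}(Z)$ be continuous, and put $f=w-s$. Assume:*

**(a)** *For every compactly supported Lipschitz function $\eta\ge0$ on $\mathbb R$,*
$$\limsup_{\tau\to\infty}\int_Z\eta(s-\tau)^p|\nabla w|^p\le\int_{\mathbb R}|\eta-p\eta'|^p.$$

**(b)** *As $s\to\infty$, $\ \min_Lf(s,\cdot)\le o(1)$ and $\max_Lf(s,\cdot)\ge-o(1)$.*

**(c)** *$w$ is uniformly continuous.*

*Then $f(s,\cdot)\to0$ uniformly as $s\to\infty$.*

The idea is that, on long cylinders, $|\nabla w|$ is at most $1$ on average by (a), while $\partial_sw$ is $1$ on average. So $\nabla w$ must point along the axis.

*Proof.* By (b),
$$|f(s,y)|\le\operatorname{osc}_Lw(s,\cdot)+o(1),\tag{1}$$
so $f$ is bounded by (c). Put $D=|\nabla w|-\partial_sw\ge0$ and
$$\mathcal D(T)=\limsup_{\tau\to\infty}\int_{Q(\tau,T)}D,\qquad \mathcal F(T)=\limsup_{\tau\to\infty}\frac1T\int_{Q(\tau,T)}|f|.$$
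We bound each of these quantities by the other. Constants $C$ are independent of $\tau$, $T$ and of the parameter $\kappa$ below. Constants $C_\kappa$ may depend on $\kappa$.

*Step 1. For $T\ge p$,*
$$\mathcal D(T/2)\le C\mathcal F(T)+C/T.\tag{2}$$

Take $\eta(t)=(1-|t|/T)_+$ and $b=p/T\le1$. Direct integration gives
$$\int_{\mathbb R}\big(|\eta-p\eta'|^p-\eta^p\big)=\frac{T}{p+1}\Big((1+b)^{p+1}+(1-b)^{p+1}-2\Big)\le\frac CT.$$
Since $x-1\le(x^p-1)/p$ for $x\ge0$, we have $D\le\frac1p(|\nabla w|^p-1)-\partial_sf$. Multiply by $\phi=\eta(s-\tau)^p$ and integrate by parts. As $|\phi'|\le p/T$,
$$\int_Z\phi D\le\frac1p\int_Z\phi\,(|\nabla w|^p-1)+\frac pT\int_{Q(\tau,T)}|f|.$$
By (a), the first term on the right has upper limit at most $C/T$ as $\tau\to\infty$. Since $\phi\ge2^{-p}$ on $Q(\tau,T/2)$, (2) follows.

*Step 2. For $T\ge1$ and $0<\kappa<1$,*
$$\mathcal F(T)\le C\kappa+C_\kappa\,\mathcal D(T)/T.\tag{3}$$

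We have $|\nabla_Lw|^2=(|\nabla w|+\partial_sw)D\le2|\nabla w|D$. Also $|\nabla w|=1+\partial_sf+D$, with $f$ bounded. Hence, for any $K>0$,
$$K|\nabla_Lw|\le\kappa|\nabla w|+\frac{K^2}{2\kappa}D,\qquad\int_{Q(\tau,T)}|\nabla w|\le CT+\int_{Q(\tau,T)}D.\tag{4}$$
By (c) there is a radius within which $w$ varies by at most $\kappa$. Average over the ball of this radius about $y$ in $L$, then use the Poincaré inequality $\int_L|w-\bar w|\le C\int_L|\nabla_Lw|$ and (4). For a.e. $s$ and all $y$,
$$|w(s,y)-\bar w(s)|\le\kappa+C_\kappa\int_L|w-\bar w(s)|\,dy\le\kappa+\int_L\big(\kappa|\nabla w|+C_\kappa D\big)\,dy.$$
Insert this in (1), integrate in $s$, and use the second part of (4). This gives (3).

*Step 3.* We apply (2) and (3) alternately.

- $\mathcal F$ is bounded, so $\mathcal D$ is bounded by (2).
- Since $\kappa$ is arbitrary, (3) gives $\mathcal F(T)\to0$ as $T\to\infty$.
- Now (2) gives $\mathcal D(T)\to0$ as $T\to\infty$. But $\mathcal D$ is nonnegative and nondecreasing, so $\mathcal D\equiv0$.
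- Finally, (3) gives $\mathcal F(1)=0$.

Thus $\int_{Q(\tau,1)}|f|\to0$. Since $f$ is uniformly continuous, $f\to0$ uniformly. ∎

## 3. Proof of Theorem 1

Fix an end and truncate it to $E=[r_0,\infty)\times L$, disjoint from $\overline\Omega$. Sets and integrals below are taken within $E$. In integrals against $d\mu$, both the volume and the gradient are those of $g$.

Put $s=(n-p)\log\rho$. Then $E$ is a cylinder $Z$ with metric
$$h=(n-p)^2\rho^{-2}\hat g=ds^2+(n-p)^2g_L.$$
For every function $\varphi$,
$$|\nabla\varphi|_g^p\,d\mu=(c_0+o(1))\,e^s\,|\nabla\varphi|_h^p\,ds\,dy\qquad\text{as }s\to\infty,\tag{5}$$
where the constant $c_0>0$ and the $o(1)$ do not depend on $\varphi$. This holds for $p=1$ too.

Let $u$ be a capacitary potential. Its existence and uniqueness are checked at the end of the section. It is positive by the comparison principle and Harnack's inequality.

**The flux.** Let $\psi\in W^{1,p}(E)$ equal $1$ near $\partial E$ and $0$ near infinity. By the weak equation,
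$$\Phi=\int_E|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle\,d\mu$$
does not depend on $\psi$. For $0<\varepsilon<t<\min_{\partial E}u$, take $\psi=(\min\{u,t\}-\varepsilon)_+/(t-\varepsilon)$ and let $\varepsilon\to0$. We obtain
$$\int_{\{u\le t\}}|\nabla u|^p\,d\mu=\Phi\,t.\tag{6}$$
In particular $\Phi>0$. By the coarea formula, $\Phi=\int_{\{u=t\}}|\nabla u|^{p-1}d\sigma$ for a.e. small $t$. So the constant in Theorem 1 is
$$\gamma=\left(\frac{\Phi}{a^{p-1}|L|}\right)^{1/(p-1)}.$$
Set
$$w=-(p-1)\log(u/\gamma),\qquad f=w-s=-(p-1)\log(\rho^au/\gamma).$$
The theorem asserts that $f\to0$. We verify the three hypotheses of Lemma 3.

**Hypothesis (a).** Let $\zeta\ge0$ be Lipschitz with compact support in the interior of $E$. Testing the equation with $\zeta^pu^{1-p}$ gives
$$\int\zeta^p|\nabla w|^p\,d\mu\le p\int\zeta^{p-1}|\nabla w|^{p-1}|\nabla\zeta|\,d\mu.$$
Hölder's inequality then yields the logarithmic Caccioppoli inequality
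$$\int\zeta^p|\nabla w|^p\,d\mu\le p^p\int|\nabla\zeta|^p\,d\mu.\tag{7}$$
Take $\zeta=e^{-s/p}\eta(s-\tau)$, so that $p\,\partial_s\zeta=-e^{-s/p}(\eta-p\eta')(s-\tau)$. By (5), inequality (7) gives (a).

**Hypothesis (b).** Let $u_+$ and $u_-$ be the maximum and minimum of $u$ on $\{\rho=r\}$, with $r$ large. The function $v=\min\{1,(\rho/r)^{-a}\}$ has $p$-energy
$$k(r)=|L|\,a^{p-1}r^{n-p}$$
with respect to $\hat g$. Note that $\Phi/k(r)=(\gamma r^{-a})^{p-1}$.

By the comparison principle, $u\le u_+$ on $\{\rho\ge r\}$. Compute $\Phi$ with $\psi=(v-\varepsilon)_+/(1-\varepsilon)$, apply Hölder's inequality and (6), and let $\varepsilon\to0$:
$$\Phi\le(\Phi u_+)^{\frac{p-1}p}\big((1+o(1))\,k(r)\big)^{\frac1p}.$$
Thus $u_+\ge(1-o(1))\gamma r^{-a}$.

Next, let $z$ be a continuous $W^{1,p}_{\rm loc}$ function that is at least $m\ge0$ on $\{\rho=r\}$ and tends to $0$ at infinity. On almost every ray, Hölder's inequality gives
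$$m^p\le\Big(\int_r^\infty|\partial_\rho z|\,d\rho\Big)^p\le\Big(\frac{r^{-a}}a\Big)^{p-1}\int_r^\infty|\partial_\rho z|^p\rho^{n-1}\,d\rho.$$
Integrating over $L$,
$$m^p\,k(r)\le(1+o(1))\int_{\{\rho>r\}}|\nabla z|^p\,d\mu.\tag{8}$$
For $z=\min\{u,u_-\}$ and $m=u_-$, the last integral is at most $\Phi u_-$ by (6). Thus $u_-\le(1+o(1))\gamma r^{-a}$. These two bounds on $u_\pm$ are (b).

**Hypothesis (c).** Since $L$ is compact and $h$ is translation invariant, every point $x$ with $s\ge s_0+1$ is the centre of a chart onto the unit ball in which $h$ is comparable to the Euclidean metric, uniformly in $x$. The same then holds for the constant multiple $\rho(x)^{-2}g$ of $g$, for which $u$ is also $p$-harmonic. By (H), $\log u$ is uniformly continuous on $Z$, and so is $w$.

Lemma 3 now gives $\rho^au\to\gamma$, as claimed.

**Existence and uniqueness.** Uniqueness follows from the comparison principle. For existence, solve the Dirichlet problem on $M\setminus(\overline\Omega\cup\{\rho\ge R\})$ with values $1$ on $\partial\Omega$ and $0$ on $\{\rho=R\}$ in every end. Extend the solution $u_R$ by zero.

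As $R$ increases, the functions $u_R\le1$ increase by comparison, and their energies decrease by minimality. By Harnack's convergence theorem [HKM, Chapter 6], they converge locally uniformly to a positive $p$-harmonic function $u$. It has boundary value $1$ because $u_R\le u\le1$.

Applying (8) to $u_R$ and letting $R\to\infty$ shows that $\min_{\{\rho=r\}}u\to0$ on each end. The proof of (c) used only that $u$ is positive and $p$-harmonic, and it bounds the oscillation of $\log u$ on each cross-section. Hence $u\to0$ at infinity. ∎

## 4. Proof of Theorem 2

Keep $E$, $Z$ and (5), now with $p=1$ and $s=(n-1)\log\rho$. By definition, a proper weak IMCF $w$ is locally Lipschitz, tends to $+\infty$, and satisfies
$$\int\big(|\nabla(w+\xi)|-|\nabla w|+\xi|\nabla w|\big)\,d\mu\ge0$$
for every Lipschitz $\xi$ with compact support in the interior of $E$. We use only this definition.

Let $\zeta\ge0$ be Lipschitz with compact support in the interior of $E$, and let $H:\mathbb R\to\mathbb R$ be continuous and piecewise $C^1$. Take $\xi=\pm\varepsilon\zeta e^{-w}H(w)$. For small $\varepsilon>0$,
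$$|\nabla(w+\xi)|\le\big(1\pm\varepsilon\zeta e^{-w}(H'-H)(w)\big)|\nabla w|+\varepsilon e^{-w}|H(w)||\nabla\zeta|.$$
Therefore
$$\Big|\int\zeta e^{-w}H'(w)|\nabla w|\,d\mu\Big|\le\int e^{-w}|H(w)||\nabla\zeta|\,d\mu.\tag{9}$$

### 4.1. Hypotheses (a) and (b)

The choice $H(t)=e^t$ in (9) gives (7) with $p=1$, and hence (a).

Let $t_0=\max_{\partial E}w$. Take $H\in C_c^\infty((t_0,\infty))$, and $\zeta=1$ near the support of $H(w)$. By (9) and the coarea formula, $\int H'(t)e^{-t}|\{w=t\}|\,dt=0$. So we recover the exponential growth of area [HI, Lemma 1.6]:
$$|\{w=t\}|=Ae^t\qquad\text{for a.e. }t>t_0.$$
Here $A>0$, because $w$ is not constant near infinity. Moreover $A=|\partial\Omega^*|^{(i)}$, because $\{w=t\}=\partial\{w\le t\}$ unless $t$ is one of the countably many local maximum values of $w$. Adding a constant $c$ to $w$ multiplies $A$ by $e^{-c}$. We may therefore assume $A=|L|$, and we must show that $f=w-s\to0$.

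Let $w_+$ and $w_-$ be the maximum and minimum of $w$ on $\{\rho=r\}$, with $r$ large. Then
$$w\ge w_-\quad\text{on }\{\rho\ge r\}.\tag{10}$$
Indeed, for $t<w_-$ the set $\{w\le t,\ \rho\ge r\}$ is a compact subset of $\{\rho>r\}$. Use (9) with $H(w)=(t-w)_+$, and with $\zeta$ supported in $\{\rho>r\}$ and equal to $1$ near that set. It shows that $(t-w)_+$ is constant on $\{\rho>r\}$, hence zero.

Now use (10), and then (7) with a radial $\zeta$ that equals $1$ for $r_0+2\le\rho\le r$ and falls linearly to $0$ on the adjacent unit intervals:
$$|L|(e^{w_-}-e^{t_0})=\int_{\{t_0<w<w_-\}}|\nabla w|\,d\mu\le\int_{\{\rho<r\}}|\nabla w|\,d\mu\le(1+o(1))|L|r^{n-1}.$$

On the other hand, for $t>w_+$ the set $\{w=t\}$ meets every ray beyond $\{\rho=r\}$. Radial projection of $\{\rho\ge r\}$ onto $\{\rho=r\}$ does not increase $\hat g$-area. Thus $|L|e^t\ge(1-o(1))|L|r^{n-1}$ for a.e. $t>w_+$.

Hence $w_-\le s+o(1)$ and $w_+\ge s-o(1)$, which is (b).

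Under the hypotheses of [BFM], the gradient estimate [HI, Theorem 3.1] supplies (c), and Lemma 3 would end the proof here. The rest of this section avoids that estimate and so removes those hypotheses.

### 4.2. A substitute for (c)

From now on all metric notions refer to the cylinder, $\tau$ is large, and $w_\pm(\tau)$ are the extrema of $w$ on $\{s=\tau\}$. We prove:

**(c′)** *$f$ is bounded. For each $\kappa\in(0,1)$ there is $c_\kappa>0$ such that, for all $x=(\tau,y)$ with $\tau$ large, both $\{w>w(x)-\kappa\}$ and $\{w<w(x)+\kappa\}$ meet $Q(\tau,\kappa)$ in measure at least $c_\kappa$.*

Related Harnack-type bounds for the IMCF are discussed in [FGP]. We give a direct argument.

**Density estimate.** Let $U$ be either $\{w>t\}$ or $\{w<t\}$, and suppose $x=(\tau,y)\in U$. Put $\Lambda=1$ in the first case and $\Lambda=e^{t-w_-(\tau-1)}$ in the second. By (10), $\Lambda\ge1$ and $e^{t-w}\le\Lambda$ on $U\cap Q(\tau,1)$. We claim that
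$$|U\cap B_r(x)|\ge c\,(r/\Lambda)^n\qquad(0<r\le1),\tag{11}$$
with $c>0$ independent of $x$ and $t$.

The function $v_j=\min\{1,j|w-t|\}\mathbf 1_U$ is a monotone function of $w$, and its gradient vanishes where $|w-t|>1$. For $\zeta$ supported in $Q(\tau,1)$, (9) and (5) therefore give
$$\int\zeta|\nabla v_j|\le C\Lambda\int_U|\nabla\zeta|.$$
Apply to $\zeta v_j$ the Sobolev inequality $\|\varphi\|_{n/(n-1)}\le C\|\nabla\varphi\|_1$, valid for $\varphi$ compactly supported in $Q(\tau,1)$. Let $j\to\infty$, and then let $\zeta$ decrease to the indicator of $B_r(x)$ through linear cutoffs of the distance from $x$. For $V(r)=|U\cap B_r(x)|$ we obtain
$$V(r)^{1-1/n}\le C\Lambda V'(r)\qquad\text{for a.e. }r\in(0,1).$$
Since $V$ is positive and nondecreasing, integration gives (11).

**Boundedness of $f$.** By (a), $\int_{Q(\tau,1)}|\nabla w|\le C_0$. Hence $|\bar w(s)-\bar w(\tau)|\le C_0$ for $|s-\tau|\le1$, and the Poincaré inequality gives
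$$\int_{Q(\tau,1)}|w-\bar w(\tau)|\le C.$$
Put $d(\tau)=\bar w(\tau)-w_-(\tau)$ and $\delta=w_-(\tau)-w_-(\tau-1)\ge0$. Apply (11) with $r=1$ to $\{w>w_+(\tau)-1\}$ and to $\{w<w_-(\tau)+1\}$, centred at a maximum point and a minimum point of $w(\tau,\cdot)$ respectively. Comparing with the last integral gives
$$w_+(\tau)-\bar w(\tau)\le C,\qquad d(\tau)\le Ce^{n\delta}.$$
We also have $d(\tau)\le d(\tau-1)+C_0-\delta$. Separating the cases $\delta\ge C_0$ and $\delta<C_0$,
$$d(\tau)\le\max\{d(\tau-1),\,Ce^{nC_0}\}.$$
Since $d$ is continuous, it is bounded. So $w_+-w_-$ is bounded, and $f$ is bounded by (1).

For $t=w(x)\pm\kappa$, the constant $\Lambda$ is now bounded independently of $x$. Thus (11) with $r=\kappa$ completes the proof of (c′).

### 4.3. Lemma 3 holds with (c′) in place of (c)

Apart from giving the boundedness of $f$, hypothesis (c) was used only in Step 2 and in the last sentence of the proof.

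For Step 2, let $x=(\tau,y)$ and average $w$ over the two sets in (c′). With the Poincaré inequality and (4), this gives
$$\begin{aligned}|w(x)-\bar w(\tau)|&\le\kappa+\sup_{|s-\tau|<\kappa}|\bar w(s)-\bar w(\tau)|+c_\kappa^{-1}\int_{Q(\tau,\kappa)}|w-\bar w(s)|\\&\le\kappa+\int_{Q(\tau,\kappa)}\big(2|\nabla w|+C_\kappa D\big).\end{aligned}$$
Insert this in (1) and integrate in $\tau$ over an interval of length $2T$, with $T\ge1$. Each point lies in $Q(\tau,\kappa)$ for a set of $\tau$ of length $2\kappa$. Using (4) again,
$$\mathcal F(T)\le C\kappa+C_\kappa\,\mathcal D(2T)/T.$$
This replaces (3), and Step 3 yields $\mathcal F(1)=0$ exactly as before.

Finally, within $Q(\tau,\kappa)$ we have $f>f(x)-2\kappa$ on the first set in (c′) and $f<f(x)+2\kappa$ on the second. Therefore
$$|f(x)|\le2\kappa+c_\kappa^{-1}\int_{Q(\tau,1)}|f|.$$
Letting $\tau\to\infty$ and then $\kappa\to0$ shows that $f\to0$ uniformly. This proves Theorem 2. ∎
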